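# Automorphisms of logarithmic expansions and a rubber splitting formula for closed strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carocci and Nabijou showed that the rubber torus acts on an expansion of a normal crossings pair through tropical position maps. We determine the whole automorphism group of the expansion. It can be larger than the rubber torus, and every finite abelian group occurs as its component group. We then extend the rubber description from open to closed boundary strata of the space of logarithmic stable maps. This gives a formula for the virtual class of every closed stratum in terms of rubber maps attached to its vertices, with no rigidity, transversality or toric hypothesis.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic zero. Let $X$ be a smooth connected variety and $D=D_1+\dots+D_r$ a simple normal crossings divisor, with cone complex $\Sigma$ and Artin fan $\mathcal A_X$. Each cone of $\Sigma$ is an orthant $\mathbb R_{\ge0}^I$ with $I\subset\{1,\dots,r\}$. Give $X_I=\bigcap_{i\in I}D_i$ the log structure defined by the other components of $D$.

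A *tropical expansion* over a cone $\tau$ is a subdivision of $\Sigma\times\tau$, possibly with smaller support, whose cones and their lattices surject onto faces of $\tau$ and their lattices. It is *complete* if it has full support. Its fibre over an interior point of $\tau$ is a polyhedral complex $\mathcal P$.

A tropical expansion defines a family over the affine toric variety $U_\tau$, with central fibre $Y\to X$. The strata $Y_P^\circ$ of $Y$ are indexed by the cells of $\mathcal P$, and the components $Y_v$ by the vertices. By construction $Y$ is pulled back from an expansion $\mathcal Y\to\mathcal A_X$.

### 1.1 Known results

The main theorem of Carocci and Nabijou [CN1, Theorem A] says that the rubber torus $T_\tau=N_\tau\otimes\mathbb G_m$ acts on $Y$ over $X$. On $Y_v$ it acts through the linear map $\varphi_v$ recording the position of $v$. They deduce that the locally closed boundary strata of the space of expanded stable maps parametrise maps to $Y$ modulo $T_\tau$. This leaves two questions.

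*What are all the automorphisms of $Y$?* For smooth $D$ they form the rubber torus [ACFW]. The sequel [CN2] describes the components $Y_v$ in general. I know of no determination of the group for general $D$.

*Can closed strata be split into rubber spaces attached to the vertices?* This is posed in [CN1, §3.2], where the obstacle identified is that the rubber torus moves the divisors joining the components. Maulik and Ranganathan [MR2] record that a description of strata analogous to the degeneration formula "has not yet been achieved". They work around this by rigidification [MR2, MR3]. The closest results are the following.

* The degeneration formula [R, MR1] treats rigid tropical types.
* The gluing formalism for punctured maps [ACGS] applies to all types. It gives formulas for virtual classes when the gluing strata are toric [Wu], or under tropical transversality and flatness hypotheses [Gr].
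* Herr, Holmes and Spelier [HHS] prove formulas for pullbacks of the total virtual class along clutching maps. Spelier [Sp] treats the loop pullback of the logarithmic double ramification cycle.
* Johnston [J] studies one-vertex rubber classes with logarithmic target.

### 1.2 New results

A *type* $\gamma$ is a finite graph with a subset $I_v\subset\{1,\dots,r\}$ for each vertex and a slope $u_e\in\mathbb Z^{I_e}$ for each edge $e:v\to w$. Here the edges are oriented, $I_e=I_v\cup I_w$, and we view each $\mathbb Z^I$ inside $\mathbb Z^r$. Define
$$
d:\Lambda^0=\bigoplus_v\mathbb Z^{I_v}\oplus\bigoplus_e\mathbb Z\longrightarrow\Lambda^1=\bigoplus_e\mathbb Z^{I_e},\qquad d(\xi,\lambda)_e=\xi_w-\xi_v-\lambda_eu_e,
$$
and put
$$
N=\ker d,\qquad H=\operatorname{coker}d .
$$
We assume that $\gamma$ is *realisable*: some element of $N$ has all coordinates positive. Let $\tau_\gamma\subset N_{\mathbb R}$ be the cone where all coordinates are nonnegative. On it, the $\xi_v$ are the position maps and the $\lambda_e$ are the edge lengths.

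**Theorem 1.** *Let $\gamma$ consist of the vertices and bounded edges of $\mathcal P$, with primitive slopes, and with $I_v$ indexing the smallest cone containing $v$. Put*
$$
G=\ker(d\otimes\mathbb G_m)=\Big\{(g_v,t_e)\in\prod_v\mathbb G_m^{I_v}\times\prod_e\mathbb G_m:\ g_w=g_vt_e^{u_e}\Big\}.
$$

(a) *$G$ is the group scheme of all automorphisms of $\mathcal Y$ over $\mathcal A_X$ that preserve each stratum. It acts on the component of $v$ through $g_v$. If $\mathcal P$ is connected and contains the origin, every automorphism over $\mathcal A_X$ preserves each stratum.*

(b) *Suppose $X$ is proper and the expansion is complete. Let $\partial Y$ be the union of the strata of unbounded cells. Then $G$ is the group scheme of all automorphisms of the scheme $Y$ over $X$ that preserve $\partial Y$.*

(c) *We have $G\cong(N\otimes\mathbb G_m)\times H_{\rm tors}$, and the rubber action is induced by the natural map $N_\tau\to N$. So $T_\tau\to G$ is an isomorphism if and only if $N_\tau\to N$ is an isomorphism and $H$ is torsion-free. Every finite abelian group occurs as $H_{\rm tors}$ for a complete expansion of $\mathbb R^2_{\ge0}$.*

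For the other two theorems, let $X$ be projective. Let $\gamma$ be connected and decorated with genera, curve classes, and legs with contact orders in $\mathbb N^r$. Its slopes may be imprimitive or zero. Put $\mathbb G_{\log}(S)=\Gamma(S,\mathcal M_S^{\rm gp})$, and write $\Lambda_{\log}=\Lambda\otimes\mathbb G_{\log}$ for a lattice $\Lambda$. The following spaces are defined in §3.

* $\mathsf M_\gamma$ is the closed stratum of type $\gamma$ in the space $\mathsf M$ of stable log maps.
* $\mathsf K\to\mathsf M$ is any modification given by a subdivision, as in the construction of expanded stable maps [R]. For a cone $\tau$ of the subdivision of $\tau_\gamma$ that meets its interior, $\mathsf K_\tau$ is the corresponding closed stratum.
* $R_v=\widehat R_v/\mathbb G_{\log}^{I_v}$ is the proper stack of rubber maps at $v$.
* $F_\gamma$ parametrises points of the $\widehat R_v$ together with node parameters, subject to matching equations.

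**Theorem 2.** *The logarithmic rubber torus $N_{\log}$ acts on $F_\gamma$ through the position and length maps, and*
$$
\mathsf M_\gamma\cong F_\gamma/N_{\log}.
$$
*More generally, $\mathsf K_\tau\cong F_\tau/(N_\tau)_{\log}$ for an equivariant logarithmic modification $F_\tau\to F_\gamma$.*

To state the splitting formula, put $R=\prod_vR_v$. Let $\delta_{e,i}$ be the $i$th tropical coordinate of the component carrying the head of $e$, minus that of the component carrying its tail. For $i\notin I_e$ this is a piecewise linear function on $R$. For $i\in I_e$ it may depend on rubber translations. However, if $a^1,\dots,a^b$ is a basis of $\operatorname{Hom}(H,\mathbb Z)\subset(\Lambda^1)^\vee$, then the sums
$$
\pi_j=\sum_e\sum_{i\in I_e}a^j_{e,i}\,\delta_{e,i}
$$
are well defined on $R$.

Let $R^\dagger\to R$ be the universal logarithmic modification on which each $\pi_j$, and each $\delta_{e,i}$ with $i\notin I_e$, is locally either $\ge0$ or $\le0$. Let $B_e$ be the blowup of $X_{I_e}\times X_{I_e}$ along the restrictions of the $D_i\times D_i$, $i\notin I_e$. Evaluation gives a map $R^\dagger\to\prod_eB_e$. Let $W^\dagger\subset R^\dagger$ be the preimage of the lifted diagonal $\Delta:\prod_eX_{I_e}\to\prod_eB_e$.

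**Theorem 3.** *Suppose $\gamma$ has at least one edge. Cutting the curves gives a finite map $\kappa:\mathsf M_\gamma\to W^\dagger$, and*
$$
\kappa_*[\mathsf M_\gamma]^{\rm vir}=|H_{\rm tors}|\cdot\prod_{j=1}^bc_1\big(\mathcal O(\max(\pi_j,0))\big)\cap\Delta^![R^\dagger]^{\rm vir}.
$$
*If $H=0$, then $\mathsf M_\gamma$ is the logarithmic fibre product of the $R_v$ over the $X_{I_e}$.*

The condition $H=0$ can hold even when the rubber torus moves the join divisors (§6).

**Scope.** We use the logarithmic model of expanded maps, with subdivisions that do not change lattices. We do not compare it with the predeformable model of [CN1, §2]. Theorem 3 is an identity of cycles, like the degeneration formula of [R].

**Sources of ideas.** The map $d$ and its torsion multiplicity occur in [NS, Gr]. The computation in §2.1 is modelled on Alexeev's treatment of stable toric varieties [Al]. Rubber as a quotient by $\mathbb G_{\log}$ comes from [MW], the evaluation stacks of §5 from [ACGS], and the use of blown-up diagonals from [R]. The space $F_\gamma$ is close in spirit to Parker's tropical completion [Pa] and to the rigidification of [MR2].

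## 2. Proof of Theorem 1

### 2.1 Part (a)

Put $T=\mathbb G_m^r$ and $\mathcal A^r=[\mathbb A^r/T]$. Pulling $\mathcal Y\to\mathcal A_X\to\mathcal A^r$ back to $\mathbb A^r$ gives $T$-schemes $\widetilde Y\to\widetilde U\to\mathbb A^r$. Here $\widetilde U$ is glued from invariant open subsets of $\mathbb A^r$, one for each cone of $\Sigma$, and $\widetilde Y\to\widetilde U$ is separated. Automorphisms of $\mathcal Y$ over $\mathcal A_X$ are the same as equivariant automorphisms of $\widetilde Y$ over $\widetilde U$.

A cell $P$ corresponds to a cone $\omega_P\subset\mathbb R^r\times\tau$. It gives an open chart $\operatorname{Spec}O_P\subset\widetilde Y$, namely the central fibre of $U_{\omega_P}\to U_\tau$.

The edge directions of $P$ do not depend on the chosen interior point of $\tau$. So neither does the set of vertices minimising a given $m\in(\mathbb Z^r)^\vee$. A pair $(m,n)$ lies in $\omega_P^\vee$ exactly when $m$ is bounded below on $P$ and $n+m\circ\varphi_v\in\tau^\vee$ for a minimising vertex $v$. Hence $O_P$ has a basis
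$$
y^m=\chi^{(m,\,-m\circ\varphi_v)},\tag{1}
$$
indexed by the $m$ that are bounded below on $P$.

For a vertex, $O_v=k[T]$. The restriction $O_P\to O_v$ sends $y^m$ to the character $m$ if $v$ minimises $m$, and to zero otherwise. Thus
$$
O_P\otimes A\subset\prod_{v\in P}A[T]\tag{2}
$$
for every $k$-algebra $A$.

An equivariant automorphism over $A$ that preserves the strata preserves the charts. On each $\operatorname{Spec}A[T]$ it is translation by some $g_v\in T(A)$, and by (2) the $g_v$ determine it.

Conversely, a tuple $(g_v)$ preserves the subring (2) exactly when $g_v^m=g_w^m$ for all $m$ and all pairs of vertices $v,w$ minimising $m$. If $P$ is a bounded edge $e$, this says that $g_w/g_v$ is killed by $u_e^\perp$. Since $u_e$ is primitive, this means $g_w/g_v=t_e^{u_e}$ for a unique $t_e$. These edge conditions imply the conditions for all $P$, because the minimising vertices are connected by bounded edges on which $m$ is constant. The resulting automorphisms of the charts glue, by (2).

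The $i$th coordinate of $\mathbb A^r$ pulls back to the $i$th character in $O_v$ if $i\notin I_v$, and to zero otherwise. So the automorphism lies over $\widetilde U$ exactly when $g_v\in\mathbb G_m^{I_v}$ for all $v$. This proves the first two assertions.

For the last assertion, work over an algebraically closed field. Any automorphism over $\widetilde U$ preserves the component of the origin. Suppose an equivariant one preserves $\widetilde Y_v$. On the dense orbit it is translation by an element of $\mathbb G_m^{I_v}$. By separatedness it is this translation on all of $\widetilde Y_v$. It therefore preserves all orbits in $\widetilde Y_v$, and hence all components adjacent to $\widetilde Y_v$ along an edge. Connectedness finishes the proof.

### 2.2 Part (b)

The group $G$ acts on $Y$ by pullback. The action is faithful, since $Y_v^\circ$ is a $\mathbb G_m^{I_v}$-torsor over an open stratum $X_v^\circ$ of $X$. As $Y$ is proper, $\operatorname{Aut}_X(Y,\partial Y)$ is a group scheme locally of finite type. Both groups are smooth by Cartier's theorem, and we are in characteristic zero. So it suffices to show that every $k$-point $\phi$ comes from $G$.

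We claim that $\phi$ preserves each $Y_w$ and acts on it by an element $g_w\in\mathbb G_m^{I_w}(k)$. We use induction on the sum of the coordinates of $w$. The component of the origin is the only one dominating $X$, and it is birational to $X$. So $\phi$ is the identity on it.

**Step 1: $\phi$ preserves $Y_w$.** Let $w\ne0$, and let $\sigma_w$ be the smallest cone containing it. The tangent cones at $w$ of the cells inside $\sigma_w$ form a complete fan $\Phi$ in $\mathbb R^{I_w}$. Some ray of $\Phi$ has negative coordinate sum. The corresponding edge $e$ is bounded, and the claim holds at its other end $v$.

Thus $\phi$ preserves $Y_P^\circ$ for every $P\supset e$. In particular it preserves $Y_w$, the only other component containing $Y_e$. It also preserves $Y_w^\circ$, which is the complement in $Y_w$ of $\partial Y$ and the other components.

**Step 2: $\phi$ is a fibrewise translation.** The fibre of $Y_w$ over a closed point of $X_w^\circ$ is the toric variety of $\Phi$. There $\phi$ preserves the torus, so it is a translation composed with a lattice automorphism $\theta$ of $\Phi$. By Step 1, $\theta$ preserves every cone containing the ray of $e$.

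Choose a maximal such cone. Then $\theta$ fixes the ray of $e$, and also the other ray of each two-dimensional face containing it. These rays span $\mathbb R^{I_w}$, as one sees by passing to the quotient by the ray of $e$. Hence $\theta=1$. So $\phi$ acts on $Y_w^\circ$ by a morphism $c=(c_i):X_w^\circ\to\mathbb G_m^{I_w}$.

**Step 3: $c$ is constant.** Let $Z$ be a boundary divisor of the closure $X_w$ of $X_w^\circ$. It corresponds to a cone $\sigma'\supset\sigma_w$ with one additional index $j$. The boundary divisors of $Y_w$ with image $Z$ correspond to the edges at $w$ pointing into the interior of $\sigma'$. Their primitive directions form a finite set $\mathcal E$, which is nonempty by completeness. Each $u\in\mathcal E$ has $u_j>0$.

Choose local equations for $D$ near the generic point of $Z$. These give monomial coordinates $\chi_i$ on $Y_w$, for $i\in I_w\cup\{j\}$. The order of $\chi_i$ along the divisor of $u$ is $u_i$, and $\chi_j$ is the pullback of an equation of $Z$. We have $\phi^*\chi_j=\chi_j$ and $\phi^*\chi_i=c_i\chi_i$ for $i\in I_w$. So $\phi$ permutes $\mathcal E$ by
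$$
u\longmapsto u+u_j\operatorname{ord}_Z(c).
$$
Since $\mathcal E$ is finite, $\operatorname{ord}_Z(c)=0$. Thus each $c_i$ is a unit on the smooth proper connected variety $X_w$, and is constant. This proves the claim.

For a bounded edge $e:v\to w$, the stratum $Y_e^\circ$ is a torsor under $(\mathbb Z^{I_e}/\mathbb Zu_e)\otimes\mathbb G_m$ over a stratum of $X$. The elements $g_v$ and $g_w$ act on it in the same way, so $g_w/g_v=t_e^{u_e}$ for some $t_e$. We obtain $g\in G(k)$, and $\phi=g$ because $Y$ is reduced.

### 2.3 Part (c)

Smith normal form for $d$ gives $G\cong(N\otimes\mathbb G_m)\times\prod\mu_{n_j}$, where $H_{\rm tors}\cong\bigoplus\mathbb Z/n_j$. By (1), $T_\tau$ acts on the component of $v$ through $-\varphi_v$. This is the action of [CN1], where the sign is absorbed into the identification of the structure group.

Now fix positive integers $n_1,\dots,n_s$. In $\mathbb R^2_{\ge0}$ draw the triangles with vertices
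$$
(2i-2,0),\qquad(2i-1,n_i),\qquad(2i,0)\qquad(1\le i\le s),
$$
and a vertical ray upwards from every vertex. This divides the quadrant into triangles, half-strips and one translated quadrant. The vertices are integral, so the cone over this complex is a complete tropical expansion over $\mathbb R_{\ge0}$.

An element of $G$ is determined by its edge coordinates. In the $i$th triangle, call these $t_i,t_i',t_i''$ for the slopes $(1,n_i),(1,-n_i),(1,0)$. The equations of $G$ are $t_i''=t_it_i'$ and $(t_i/t_i')^{n_i}=1$. So
$$
G\cong\prod_{i=1}^s(\mathbb G_m\times\mu_{n_i}).\qquad\square
$$

## 3. Rubber maps and closed strata

Log schemes and fibre products are fine and saturated (fs) unless stated otherwise. Quotients and torsors are taken in the strict étale topology. We write $\alpha:\mathcal M\to\mathcal O$ for the structure map. Put $L_i=\mathcal O_X(D_i)$, with canonical section $s_i$.

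### 3.1 Log sections

A *log section* of a line bundle $L$ is a section $z$ of $L^\times\times^{\mathcal O^\times}\mathcal M^{\rm gp}$. Locally $z=m\epsilon$, with $m\in\mathcal M^{\rm gp}$ and $\epsilon$ a frame. Its class $\bar z\in\overline{\mathcal M}^{\rm gp}$ determines $(L,z)$ up to unique isomorphism, and we write $L=\mathcal O(\bar z)$.

We call $z$ *effective* if $m\in\mathcal M$, and then put $\alpha(z)=\alpha(m)\epsilon$. A log map to $X$ is a map $f$ of schemes together with effective log sections $z_i$ of $f^*L_i$ satisfying $\alpha(z_i)=f^*s_i$.

Let $h$ be a marking of a log curve over $S$, with tangent line $\mathbb T_h$ and local coordinate $x$. A log section of slope $u$ at $h$ is locally $z=m\,g\,x^u\epsilon$, with $m\in\mathcal M_S^{\rm gp}$ and $g$ a unit. Its *leading coefficient*
$$
\operatorname{lc}_h(z)=m\,g(h)\,\epsilon\otimes(dx)^u
$$
is a well-defined log section of $h^*L\otimes\mathbb T_h^{-u}$ on $S$.

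For an edge $e:v\to w$, we always write $h$ and $h'$ for its half-edges at $v$ and $w$. Put $u_h=u_e$ and $u_{h'}=-u_e$.

**Lemma 4.** *Let $S$ be a log scheme, and let $C$ be a prestable curve over its underlying scheme, glued from curves $C_v$ along the graph of $\gamma$.*

1. *A log curve structure on $C/S$ is the same as log curve structures on the $C_v/S$, with the half-edges marked, together with effective log sections $\ell_e$ of $\mathbb T_h\otimes\mathbb T_{h'}$ such that $\alpha(\ell_e)=0$.*
2. *A log section of a line bundle on $C$, with slope $n_e$ along each $e$, is the same as log sections $z_v$ on the $C_v$, with slopes $n_e$ at $h$ and $-n_e$ at $h'$, such that $\operatorname{lc}_{h'}(z_w)=\operatorname{lc}_h(z_v)\,\ell_e^{n_e}$.*
3. *A log section on a log curve is effective exactly when it is effective at the generic points of all geometric fibres and has nonnegative slopes at the markings.*

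*Proof.* (1) A log curve structure is a morphism to $\mathcal M_S$ from the pullback of the boundary log structure of the stack of prestable curves [Ka]. Along the clutching map, that log structure is the sum of the boundary log structures of the factors and, for each $e$, the log structure of the normal line $\mathbb T_h\otimes\mathbb T_{h'}$ with its zero section.

(2) Near the node, lift the branch coordinates to $x,y\in\mathcal M_C$ with $xy=\mu\in\mathcal M_S$. Then $\ell_e=\mu\,\partial_x\otimes\partial_y$. A section of $\mathcal M_C^{\rm gp}$ of slope $n$ is uniquely of the form
$$
m\,g\,x^n=m\mu^n\,g\,y^{-n},
$$
where $m\in\mathcal M_S^{\rm gp}$ and $g$ is a unit equal to $1$ on the node. Such a $g$ is the same as a pair of such units on the two branches.

(3) The stalk of $\overline{\mathcal M}_C$ at a marking is $\overline{\mathcal M}_S\oplus\mathbb N$. At a node it consists of the pairs in $\overline{\mathcal M}_S^{\,2}$ whose difference is an integer multiple of the edge length. Elsewhere it is $\overline{\mathcal M}_S$. $\square$

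### 3.2 Vertex spaces

An $S$-point of $\widehat R_v$ consists of:

* a log curve $C_v/S$ of the prescribed genus, marked by the legs and half-edges at $v$;
* a stable map $f_v:C_v\to X_{I_v}$ of underlying schemes, of the prescribed class;
* log sections $z_{v,i}$ of $f_v^*L_i$ for $1\le i\le r$, with the prescribed slopes at all markings.

For $i\notin I_v$ we require that $z_{v,i}$ is effective and $\alpha(z_{v,i})=f_v^*s_i$. For these $i$ the prescribed slopes are nonnegative, by realisability. The group $\mathbb G_{\log}^{I_v}$ rescales the $z_{v,i}$ with $i\in I_v$, and $R_v$ is the quotient.

We use two results of Marcus and Wise [MW]. Let $\mathbf{Div}$ be the stack of log curves with a section of $\overline{\mathcal M}_C^{\rm gp}$ modulo $\overline{\mathcal M}_S^{\rm gp}$, having fixed slopes at the markings. First, $\mathbf{Div}$ is algebraic and log étale over the stack of curves. Second, the map $\bar z\mapsto\mathcal O(\bar z)$ from $\mathbf{Div}$ to the relative Picard space is proper.

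The stack $R_v$ is obtained from the space of stable log maps to $X_{I_v}$ by pulling back one copy of this map for each $i\in I_v$. So it is a proper Deligne–Mumford stack with log structure.

For $i\notin I_e$, the section $z_{v,i}$ has slope zero at $h$, and its leading coefficient is effective. These coefficients make evaluation at $h$ a log map $R_v\to X_{I_e}$. Put
$$
W=R\times_{\prod_eX_{I_e}^2}\prod_eX_{I_e}.
$$

An $S$-point of $F_\gamma$ consists of $S$-points of all the $\widehat R_v$ and arbitrary log sections $\ell_e$ of $\mathbb T_h\otimes\mathbb T_{h'}$, such that
$$
f_v(h)=f_w(h'),\qquad \operatorname{lc}_{h'}(z_{w,i})=\operatorname{lc}_h(z_{v,i})\,\ell_e^{u_{e,i}}\qquad\text{for all }e,i.\tag{3}
$$
An element $t\in N_{\log}(S)=\operatorname{Hom}(N^\vee,\mathcal M_S^{\rm gp})$ acts by
$$
z_{v,i}\mapsto t(\xi_{v,i})\,z_{v,i},\qquad\ell_e\mapsto t(\lambda_e)\,\ell_e.\tag{4}
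$$
This preserves (3) because $N=\ker d$.

### 3.3 Closed strata

Let $\mathfrak M$ be the stack of prestable log maps to $\mathcal A^r$. It is algebraic and log étale over the stack of curves [AW], and $\mathsf M\to\mathfrak M$ is strict. At a geometric point $s$, its ghost monoid is dual to the cone $\tau_s$ of the type of the map, with lattice $N_s$ [GS]. Compatible subdivisions of these cones define modifications $\mathfrak K\to\mathfrak M$ and $\mathsf K\to\mathsf M$.

A *$\gamma$-decomposition* of a log map presents its curve as glued from curves $C_v$ along $\gamma$, with the prescribed decorations and with slopes $u_e$ at the glued nodes. Suppose also that at a geometric point $s$ each $C_v$ maps into $X_{I_v}$. Then $\tau_\gamma$ is a face of $\tau_s$. It is cut out by setting to zero the lengths of the edges inside each $C_v$, and the coordinates $i\notin I_v$ of the components of $C_v$.

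The stack $\mathsf K_\tau$ parametrises families in the underlying stack of $\mathsf K$, with pulled-back log structure $\widetilde{\mathcal M}$, together with a $\gamma$-decomposition. At each geometric point we require:

(i) each $C_v$ maps into $X_{I_v}$, and the cone of the subdivision attached to the point contains $\tau$;

(ii) $\alpha$ kills every germ of $\widetilde{\mathcal M}$ whose class does not vanish on $\tau$.

For the trivial subdivision and $\tau=\tau_\gamma$ we write $\mathsf M_\gamma$. This is the stack of maps marked by $\gamma$ in [ACGS]. Define $\mathfrak K_\tau$ and $\mathfrak M_\gamma$ in the same way, omitting curve classes.

Restriction to $\tau$ gives a surjection $\nu:\widetilde{\mathcal M}^{\rm gp}\to N_\tau^\vee$. **We give the strata their intrinsic log structure $\mathcal M=\widetilde{\mathcal M}\cap\ker\nu$.** There is a locally split exact sequence
$$
0\to\mathcal M^{\rm gp}\to\widetilde{\mathcal M}^{\rm gp}\xrightarrow{\ \nu\ }N_\tau^\vee\to0.\tag{5}
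$$
Locally $\mathfrak K$ is smooth over a toric variety. The stratum $\mathfrak K_\tau$ is then the preimage of the orbit closure of $\tau$, and $\mathcal M$ comes from the toric log structure of that orbit closure. So $\mathfrak K_\tau$ is log smooth. The class $[\mathsf M_\gamma]^{\rm vir}$ is the virtual pullback of $[\mathfrak M_\gamma]$.

## 4. Proof of Theorem 2

The idea is to turn a point of $F_\gamma$ into a log map by translating it infinitely far in the directions of $\tau$.

Put $Q=\tau^\vee\cap N_\tau^\vee$. Regard $\lambda_e$ and $\xi_{v,i}$ as elements of $Q$. Since $\tau$ meets the interior of $\tau_\gamma$,
$$
\lambda_e\ne0,\qquad\text{and}\qquad \xi_{v,i}\ne0\iff i\in I_v.\tag{6}
$$

For a log scheme $S$, let $S[\tau]$ be the same scheme with the log structure
$$
\big(\mathcal M_S\times\{0\}\big)\ \cup\ \big(\mathcal M_S^{\rm gp}\times(Q\smallsetminus0)\big)\ \subset\ \mathcal M_S^{\rm gp}\oplus N_\tau^\vee .
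$$
The structure map is $\alpha$ on the first part and zero on the second. This is multiplicative because $Q$ has no nonzero units.

This log structure is integral and saturated, but need not be fs. If $P\to\mathcal M_S$ is a local chart, it is the filtered union of the fs log structures given by the fs submonoids of $(P\times0)\cup(P^{\rm gp}\times(Q\smallsetminus0))$ containing $P\times Q$. All of these have the same groupification. A map $S[\tau]\to\mathsf M$ is therefore, locally, a stable log map over one of these fs log schemes, up to enlarging the log structure.

**Step 1: a torsor over the stratum.** Let $F_\tau(S)$ consist of a map $S\to\mathsf K_\tau$ together with an extension of $\mathcal M^{\rm gp}\to\mathcal M_S^{\rm gp}$ to a homomorphism
$$
\rho:\widetilde{\mathcal M}^{\rm gp}\to\mathcal M_S^{\rm gp}.
$$
By (5), $F_\tau\to\mathsf K_\tau$ is a torsor under $(N_\tau)_{\log}$.

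Consider a map $S[\tau]\to\mathsf M$ with a $\gamma$-decomposition. At a geometric point $s$, its edge lengths and vertex coordinates lie in $\overline{\mathcal M}_{S,s}^{\rm gp}\oplus N_\tau^\vee$. Call the map *adapted* if, at every $s$, their second components are:

* $\lambda_e$ for the length of the edge $e$ of $\gamma$;
* $0$ for the length of every other edge;
* $\xi_{v,i}$ for the $i$th coordinate of every component of $C_v$.

By (6), each $C_v$ then maps into $X_{I_v}$ at $s$. Lengths and coordinates generate $N_s^\vee$. So adaptedness says that the second component of the classifying homomorphism $N_s^\vee\to\overline{\mathcal M}_{S,s}^{\rm gp}\oplus N_\tau^\vee$ is restriction to $\tau$.

We claim that $F_\tau(S)$ is the groupoid of adapted maps that lift to $\mathsf K$. Such a lift is unique, since a logarithmic modification is a monomorphism.

Given a point of $F_\tau(S)$, the pair $(\rho,\nu)$ maps $\widetilde{\mathcal M}$ to the log structure of $S[\tau]$. It is compatible with $\alpha$ by (ii). So it defines an adapted map $S[\tau]\to\mathsf K$.

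Conversely, take an adapted map to $\mathsf K$. Its second component sends the ghost monoid into $Q$, which gives (i). The definition of the structure map of $S[\tau]$ gives (ii). Its first component is a homomorphism $\rho$ carrying $\mathcal M$ into $\mathcal M_S$, compatibly with $\alpha$. The two constructions are inverse.

**Step 2: adapted maps are the points of $F_\gamma$.** Cut an adapted map using Lemma 4.

The nodes of $C_v$ have lengths in $\overline{\mathcal M}_S$. So the classifying homomorphism of the log curve $C_v$ lands in $\mathcal M_S$, and $C_v$ comes from a unique log curve over $S$. Base change to $S[\tau]$ replaces $\mathcal M_{C_v}^{\rm gp}$ by $\mathcal M_{C_v}^{\rm gp}\oplus N_\tau^\vee$.

The log sections and node parameters therefore have the form
$$
(z_{v,i},\xi_{v,i}),\qquad(\ell_e,\lambda_e),\tag{7}
$$
where $z_{v,i}$ and $\ell_e$ are defined over $S$. We now check what the conditions for (7) to define a stable log map amount to.

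* By (6), $(\ell_e,\lambda_e)$ is effective and killed by $\alpha$, whatever $\ell_e$ is.
* The second component of the equation in Lemma 4(2) is $\xi_w=\xi_v+\lambda_eu_e$, which holds. Its first component, together with the gluing of the underlying maps, is (3).
* Let $i\in I_v$. By (6), the section $(z_{v,i},\xi_{v,i})$ is effective and killed by $\alpha$ on the smooth unmarked locus of $C_v$, whatever $z_{v,i}$ is. This locus is schematically dense. So compatibility with $s_i$ says exactly that $f_v^*s_i=0$.
* Let $i\notin I_v$. Then $\xi_{v,i}=0$. By Lemma 4(3), the conditions are that $z_{v,i}$ is effective and $\alpha(z_{v,i})=f_v^*s_i$.
* The glued map is stable exactly when all the $f_v$ are stable.

By Lemma 4(3) and schematic density, there are no further conditions at the glued nodes or legs. So these are exactly the conditions defining $F_\gamma(S)$.

Starting from a point of $F_\gamma(S)$, we must also check that (7) is locally defined over one of the fs log structures above. Effectivity of the $\ell_e$, and of the sections along a given geometric fibre, requires only finitely many elements of the log structure of $S[\tau]$. Effectivity is an open condition and the curve is proper, so it then holds over a neighbourhood.

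All these identifications respect isomorphisms and base change. Thus $F_\gamma(S)$ is the groupoid of adapted maps, and we have a monomorphism $F_\tau\to F_\gamma$.

An element $t\in(N_\tau)_{\log}(S)$ replaces $\rho$ by $\rho\cdot(t\circ\nu)$. This amounts to applying the automorphism $(m,q)\mapsto(m\,t(q),q)$ of $S[\tau]$. On (7) it gives the action (4). For the trivial subdivision $F_\tau=F_\gamma$, which proves the first assertion of the theorem.

**Step 3: the lifting condition is a modification.** Take a point of $F_\gamma(S)$ and work near a geometric point $s$. Write its classifying homomorphism as $(a,\nu):N_s^\vee\to\overline{\mathcal M}_S^{\rm gp}\oplus N_\tau^\vee$.

After a base change $S'\to S$, the adapted map lifts to $\mathsf K$ exactly when, locally, $(a,\nu)$ sends $\omega^\vee\cap N_s^\vee$ into the ghost monoid of $S'[\tau]$ for some cone $\omega$ subdividing $\tau_s$. This means that
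$$
\tau\subset\omega\qquad\text{and}\qquad a(\omega^\vee\cap\tau^\perp\cap N_s^\vee)\subset\overline{\mathcal M}_{S'}.
$$
The cones $\omega+\mathbb R\tau$ with $\omega\supset\tau$ subdivide $\tau_s+\mathbb R\tau$. The map dual to $a$ sends the cone of $S$ at $s$ into $\tau_s+\mathbb R\tau$. So the condition defines the modification of $S$ given by the pullback of this subdivision. $\square$

## 5. Proof of Theorem 3

### 5.1 Obstruction theories

We use the following standard construction ([Be]; [ACGS, §§4.2 and 5]). Let $\varpi:C\to S$ be a prestable curve with a map to $\mathcal A^r$. The map $X\to\mathcal A^r$ is smooth with relative tangent bundle $T_X^{\log}$. So the stack of stable lifts $f:C\to X$ has a perfect obstruction theory over $S$, dual to $R\varpi_*f^*T_X^{\log}$.

Let $Z\subset C$ be a disjoint union of marked or nodal sections. The stack of lifts of $Z$ is smooth over $S$. Relative to it there is a compatible obstruction theory, dual to $R\varpi_*(\mathcal I_Z\otimes f^*T_X^{\log})$. Both theories commute with base change. The second is unchanged by normalising $C$ along nodes in $Z$.

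Define $\mathfrak R_v$ like $R_v$, but replace $f_v$ by a map to $\mathcal A^r$ whose sections vanish for $i\in I_v$, and drop stability and the curve class. For $i\notin I_v$ the data form a log map to $[\mathbb A^1/\mathbb G_m]$. For $i\in I_v$ they form a line bundle with a log section modulo $\mathcal M_S^{\rm gp}$, and these are parametrised by a $\mathbb G_m$-gerbe over $\mathbf{Div}$. So $\mathfrak R_v$ is algebraic and log smooth.

The map $R_v\to\mathfrak R_v$ is strict and parametrises stable lifts to $X$. This defines $[R_v]^{\rm vir}$. The modification $R^\dagger\to R$ is pulled back from $\prod\mathfrak R_v$, so $[R^\dagger]^{\rm vir}$ is defined in the same way.

Let $\mathfrak R\to\prod\mathfrak R_v$ be the strict smooth map that adds a lift to $X$ at every half-edge $h$. Such a lift is a point $x_h$ of $X$ with isomorphisms, compatible with sections, between $x_h^*L_i$ and the fibre of the $i$th line bundle at $h$. Similarly, let $\mathfrak M_\gamma^{\rm ev}\to\mathfrak M_\gamma$ add lifts at the nodes of $\gamma$.

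Define $\mathfrak R^\dagger$, $\mathfrak W$, $\mathfrak W^\dagger$ and $\mathfrak F_\gamma$ from $\mathfrak R$ as before, with $x_h$ in place of $f_v(h)$. The condition $x_h=x_{h'}$ glues the line bundles and their sections. So the proof of Theorem 2 applies unchanged and gives
$$
\mathfrak M_\gamma^{\rm ev}\cong\mathfrak F_\gamma/N_{\log}.
$$

The spaces $\mathsf M_\gamma$, $W$, $W^\dagger$ and $R^\dagger$ are the base changes of $\mathfrak M_\gamma^{\rm ev}$, $\mathfrak W$, $\mathfrak W^\dagger$ and $\mathfrak R^\dagger$ along the strict map $\varepsilon:R\to\mathfrak R$. The compatibilities above give
$$
[\mathsf M_\gamma]^{\rm vir}=\varepsilon^![\mathfrak M_\gamma^{\rm ev}],\qquad[R^\dagger]^{\rm vir}=\varepsilon^![\mathfrak R^\dagger].\tag{8}
$$

We may restrict to a finite type open substack of $\mathfrak R$ containing the image of $R$. Every $C_v$ has a marking, so the stabilisers are affine and the intersection theory of [Kr] applies. It remains to compute $\kappa_*[\mathfrak M_\gamma^{\rm ev}]$.

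### 5.2 The diagonal

The evaluation map $\mathfrak R\to\prod_eX_{I_e}^2$ is log smooth. To see this, put $\mathcal B=\prod_e(\mathcal A^{r-|I_e|})^2$. The leading coefficients with $i\notin I_e$ give a map $\prod\mathfrak R_v\to\mathcal B$. This map is log smooth, because its source is log smooth and its target is log étale over $k$. Forgetting the isomorphisms with $i\in I_e$ makes $\mathfrak R$ a torus torsor over
$$
\Big(\prod_v\mathfrak R_v\Big)\times_{\mathcal B}\prod_eX_{I_e}^2,
$$
and the assertion follows by base change.

Hence $\mathfrak R^\dagger\to\prod B_e$ is log smooth. The $B_e$ are smooth and $\Delta$ is a strict regular embedding. So $\mathfrak W^\dagger$ is both the ordinary and the logarithmic preimage of $\Delta$, and it is log smooth.

In a log smooth stack, the locus of trivial log structure is dense. Along this locus of $\mathfrak W^\dagger$, the map $\mathfrak R^\dagger\to\prod B_e$ is smooth. So $\mathfrak W^\dagger$ has the expected codimension and multiplicity one:
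$$
\Delta^![\mathfrak R^\dagger]=[\mathfrak W^\dagger].\tag{9}
$$

### 5.3 The free part of $H$

Given $S\to\mathfrak W$, locally choose representatives $z_{v,i}$ of the rubber classes and arbitrary log sections $\ell_e$. The equations (3) hold for $i\notin I_e$, by the definition of $\mathfrak W$. For $i\in I_e$ their failure is measured by
$$
c=\left(\frac{\operatorname{lc}_{h'}(z_{w,i})}{\operatorname{lc}_h(z_{v,i})\,\ell_e^{u_{e,i}}}\right)_{e,\ i\in I_e}\in\Lambda^1_{\log}(S).
$$
The choices form a torsor under $\Lambda^0_{\log}$, and changing them by $t$ multiplies $c$ by $d(t)$. Therefore $\Pi_j=a^j(c)$ is a global section of $\mathcal M_{\mathfrak W}^{\rm gp}$. Its class in the ghost sheaf is $\pi_j$.

On $\mathfrak W^\dagger$, either $\Pi_j$ or $\Pi_j^{-1}$ is locally effective. So these sections define a morphism
$$
\Pi:\mathfrak W^\dagger\to(\mathbb P^1)^b,
$$
under which the $j$th $\mathcal O(1)$ pulls back to $\mathcal O(\max(\pi_j,0))$. The strict closed substack $\mathfrak W_1=\Pi^{-1}(1,\dots,1)$ represents the subfunctor of $\mathfrak W$ on which all $\Pi_j=1$.

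The torus $\Lambda^1\otimes\mathbb G_m$ acts on $\mathfrak W^\dagger$ by rescaling the isomorphisms at $h'$ with $i\in I_e$. This is allowed because the corresponding sections vanish there. With a suitable choice of sign, the action multiplies $\Pi_j$ by the character $a^j$.

The $a^j$ extend to a basis of $(\Lambda^1)^\vee$, so they map some subtorus isomorphically onto $\mathbb G_m^b$. Its action gives an isomorphism
$$
\Pi^{-1}(\mathbb G_m^b)\cong\mathfrak W_1\times\mathbb G_m^b
$$
over $\mathbb G_m^b$. Thus $\mathfrak W_1$ is log smooth and is cut out by a regular sequence. In the Chow group of $\mathfrak W^\dagger$ we obtain
$$
[\mathfrak W_1]=\prod_{j=1}^bc_1\big(\mathcal O(\max(\pi_j,0))\big)\cap[\mathfrak W^\dagger].\tag{10}
$$

### 5.4 The torsion part of $H$

With the local choices above, the fibre of $\mathfrak F_\gamma/N_{\log}\to\mathfrak W$ over $S$ is
$$
\{t\in(\Lambda^0/N)_{\log}:\ d(t)=c^{-1}\}.
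$$
Put $d$ in Smith normal form, with positive nonzero entries $n_1,\dots,n_p$. In the new coordinates the equations become
$$
\Pi_1=\dots=\Pi_b=1,\qquad t_l^{n_l}=c_l^{-1}\quad(1\le l\le p).
$$
So $\mathfrak M_\gamma^{\rm ev}$ is locally obtained from $\mathfrak W_1$ by extracting roots of sections of $\mathcal M^{\rm gp}$. If $H=0$, this gives $\mathfrak M_\gamma^{\rm ev}=\mathfrak W$, and hence $\mathsf M_\gamma=W$.

Extracting an $n$th root of a section $c'$ of $\mathcal M^{\rm gp}$ is a finite morphism. Indeed, locally choose a chart $P$ with $c'\in P^{\rm gp}$. Let $P'$ be the saturation of $P$ in $(P^{\rm gp}\oplus\mathbb Zt)/(nt-c')$. On fs log schemes, the equation $t^n=c'$ is represented by the base change of the finite map $\operatorname{Spec}k[P']\to\operatorname{Spec}k[P]$. The preimage of the locus of trivial log structure is the locus of trivial log structure, and there the map is étale of degree $n$.

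Both $\mathfrak M_\gamma^{\rm ev}$ and $\mathfrak W_1$ are log smooth, so these loci are dense. Since $\prod n_l=|H_{\rm tors}|$, the map $\kappa$ is finite and
$$
\kappa_*[\mathfrak M_\gamma^{\rm ev}]=|H_{\rm tors}|\,[\mathfrak W_1].\tag{11}
$$

Combine (9), (10) and (11), and apply $\varepsilon^!$. Virtual pullback commutes with finite pushforward, Chern classes and Gysin pullback [Ma, §4]. By (8), the result is the stated formula. $\square$

## 6. Examples

**A smooth divisor.** Let one vertex lie in $D$, joined to vertices at the origin by edges of slopes $m_1,\dots,m_s$. Then $H=(\bigoplus\mathbb Z/m_e)/\langle(1,\dots,1)\rangle$ and $R^\dagger=R$. Theorem 3 gives the familiar multiplicity $\prod m_e/\operatorname{lcm}(m_e)$.

**The opening example of [CN1].** The vertices $v_0,v_1,v_2,v_3$ have $I_v=\varnothing,\{2\},\{1,2\},\{1,2\}$. The edges $v_0v_1$, $v_0v_2$, $v_2v_3$, $v_1v_3$ have slopes $(0,1),(1,1),(0,1),(1,0)$. Modulo the slopes, $d$ becomes
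$$
(y_1;x_2,y_2;x_3,y_3)\longmapsto(x_2-y_2,\ x_3-x_2,\ y_3-y_1),
$$
which is surjective. So $H=0$. For any decoration of this type, the closed stratum is the logarithmic fibre product of four rubber spaces over strata of $X$. This holds although the rubber torus moves two of the join divisors.

**A type with infinite $H$.** Join the origin to a vertex with $I_v=\{1,2\}$ by two edges $e,e'$ of slope $(1,1)$. Then $H\cong\mathbb Z$, and
$$
\pi=(\delta_{e,1}-\delta_{e,2})-(\delta_{e',1}-\delta_{e',2}).
$$
The section $\Pi$ compares the normal directions to $D_1\cap D_2$ at the two nodes. The stratum is the locus $\Pi=1$ in $W^\dagger$, and its virtual class pushes forward to $c_1(\mathcal O(\max(\pi,0)))\cap\Delta^![R^\dagger]^{\rm vir}$.

## References

[ACFW] D. Abramovich, C. Cadman, B. Fantechi, J. Wise, *Expanded degenerations and pairs*, arXiv:1110.2976.

[ACGS] D. Abramovich, Q. Chen, M. Gross, B. Siebert, *Punctured logarithmic maps*, arXiv:2009.07720.

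[Al] V. Alexeev, *Complete moduli in the presence of semiabelian group action*, Ann. of Math. 155 (2002).

[AW] D. Abramovich, J. Wise, *Birational invariance in logarithmic Gromov–Witten theory*, Compos. Math. 154 (2018).

[Be] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[CN1] F. Carocci, N. Nabijou, *Rubber tori in the boundary of expanded stable maps*, arXiv:2109.07512.

[CN2] F. Carocci, N. Nabijou, *Tropical expansions and toric variety bundles*, arXiv:2207.12541.

[Gr] M. Gross, *Remarks on gluing punctured logarithmic maps*, arXiv:2306.02661.

[GS] M. Gross, B. Siebert, *Logarithmic Gromov–Witten invariants*, arXiv:1102.4322.

[HHS] L. Herr, D. Holmes, P. Spelier, *Splitting and loop theorems in logarithmic Gromov–Witten theory*, arXiv:2608.24718.

[J] S. Johnston, *Punctured log Gromov–Witten theory of log modifications and double ramification cycles with target log variety*, arXiv:2609.16602.

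[Ka] F. Kato, *Log smooth deformation and moduli of log smooth curves*, Internat. J. Math. 11 (2000).

[Kr] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[Ma] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[MR1] D. Maulik, D. Ranganathan, *Logarithmic enumerative geometry for curves and sheaves*, arXiv:2311.14150.

[MR2] D. Maulik, D. Ranganathan, *Gromov–Witten theory, degenerations, and the tautological ring*, arXiv:2510.04779.

[MR3] D. Maulik, D. Ranganathan, *The GW/PT conjectures for toric pairs*, arXiv:2603.07772.

[MW] S. Marcus, J. Wise, *Logarithmic compactification of the Abel–Jacobi section*, arXiv:1708.04471.

[NS] T. Nishinou, B. Siebert, *Toric degenerations of toric varieties and tropical curves*, Duke Math. J. 135 (2006).

[Pa] B. Parker, *Tropical gluing formulae for Gromov–Witten invariants*, arXiv:1703.05433.

[R] D. Ranganathan, *Logarithmic Gromov–Witten theory with expansions*, arXiv:1903.09006.

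[Sp] P. Spelier, *Splitting formulas for the logarithmic double ramification cycle*, preprint, 2025.

[Wu] Y. Wu, *Splitting of Gromov–Witten invariants with toric gluing strata*, arXiv:2103.14780.
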